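\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\boldmath Nonlinear stability of de Sitter solutions in higher derivative scalar theories with non-minimal Maxwell coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We consider shift symmetric Horndeski theories coupled non-minimally to a Maxwell field, together with the GLPV and DHOST theories related to them by an invertible disformal transformation. We prove that a de Sitter solution with constant $\dot\phi$ which has no ghost and no gradient instability at linear level is stable in the full nonlinear theory. All sufficiently small perturbations, with no symmetry assumed, exist for all future time, are future geodesically complete and approach de Sitter space locally at an exponential rate. The higher derivative couplings need not be weak. For the GLPV-Maxwell system we determine which de Sitter solutions satisfy the hypothesis. We find that a term quadratic in the scalar kinetic density gives a nonlinearly stable solution with no cosmological constant, in an explicit open range of couplings.
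}

\begin{document}
\maketitle

\section{Introduction}

A positive cosmological constant is the simplest source of accelerated expansion, and its late time dynamics is well understood. Friedrich proved that de Sitter space is stable against small nonlinear perturbations, in vacuum and with Maxwell or Yang-Mills fields \cite{friedrich}. Similar theorems hold for a scalar field with a potential \cite{ringstrom,luo} and for irrotational fluids \cite{fluid}, and the asymptotics are now known in detail \cite{hv}. In all of these works gravity is described by Einstein's equations.

Acceleration can also come from the derivative interactions of a scalar field. Examples are found among the Galileons \cite{galileon}, in the Horndeski theory \cite{horndeski,kyy}, and in its GLPV \cite{glpv} and DHOST \cite{dhost} extensions. With a shift symmetry these theories have de Sitter solutions on which the scalar grows linearly in time \cite{kgb,kyy,dft,ck,kt}. Such a solution is usually called stable, or healthy, if its second order action has no ghost and no gradient instability.

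Shahidi \cite{shahidi} applied this test to a GLPV theory in which the scalar couples to the energy-momentum tensor of a Maxwell field, an interaction considered earlier in \cite{bch}. He found that the solution supported by the cosmological constant is healthy at linear level, while the one supported by the scalar alone has a gradient instability. He concluded that this system needs a cosmological constant.

The linear test does not tell us whether a perturbed solution exists, even for a short time. The field equations are nonlinear in second derivatives. In harmonic gauge they generally fail to be strongly hyperbolic \cite{papallo}, although they can be well behaved when linearized on a homogeneous background \cite{ips}. Kov\'acs and Reall \cite{kr} found a gauge which removes this difficulty, and their result was recently extended to puncture gauges \cite{yao}. Both results are local in time and assume weak coupling. On a self-accelerating solution the higher derivative terms are in general as large as the Einstein term. To our knowledge, nonlinear stability without symmetry has not been proved for any de Sitter solution supported by Galileon or GLPV interactions.

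In this paper we prove that the linear test is enough: every healthy de Sitter solution of the theories defined in section \ref{action} is nonlinearly stable to the future. The precise statement is theorem \ref{main}. It turns the linear stability result of \cite{shahidi} into a nonlinear one, and it gives nonlinearly stable GLPV-Maxwell solutions with $\Lambda=0$.

The proof uses three known ideas. From \cite{kr} we take the two auxiliary metrics and the symmetrizer built from the action. We add damping terms to the gauge, in the spirit of \cite{gundlach,ringstrom}. We let a high Sobolev norm grow at a rate independent of its order and control low norms by interpolation, as in work on big bang stability \cite{frs}. Our task is to show that the linear stability conditions alone make these ideas work together, in one gauge, for arbitrary coupling functions.

\section{The action}\label{action}

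Let $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=\phi_\mu\phi^\mu$. We consider
\begin{align}\label{hor}
S=\int d^4x\sqrt{-g}\Big[&G_2+G_3\Box\phi+G_4R-2G_{4X}\big((\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big)+G_5G^{\mu\nu}\phi_{\mu\nu}\nonumber\\
&+\tfrac13G_{5X}\big((\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi^\mu_{\ \nu}\phi^\nu_{\ \rho}\phi^\rho_{\ \mu}\big)+L_A\Big].
\end{align}
The $G_i$ are functions of $X$, smooth near its background value. The term $L_A$ is any smooth scalar built algebraically from $g_{\mu\nu}$, $\phi_\mu$ and $F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu$ which is even in $F_{\mu\nu}$ and vanishes with it. A cosmological constant, if present, is part of $G_2$. The field equations are of second order.

We also include every theory which takes the form \eqref{hor} in terms of a metric
\begin{align}\label{disf}
g^{\rm H}_{\mu\nu}=\Omega(X)g_{\mu\nu}+\Gamma(X)\phi_\mu\phi_\nu,
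\end{align}
where $\Omega>0$, $\Omega+X\Gamma>0$ and $\Omega-X\Omega_X-X^2\Gamma_X\neq0$ on the background. This map is algebraic and locally invertible in the metric at fixed $\phi$, so the two sets of field equations are equivalent. It generates GLPV and DHOST theories \cite{glpv,disformal}, and it preserves the class of allowed $L_A$. The general analysis will be done in the Horndeski frame, with the label H omitted.

Our main example is the GLPV-Maxwell Lagrangian
\begin{align}\label{lum}
L=P(X)+f(X)R-\frac{4f_X}{X}\big(\phi^\mu\phi_{\mu\nu}\phi^\nu\Box\phi-\phi^\mu\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho\big)-\frac14F^2+\gamma T^{\mu\nu}\phi_\mu\phi_\nu,
\end{align}
where $F^2=F_{\mu\nu}F^{\mu\nu}$ and $T_{\mu\nu}=\frac12F_{\mu\rho}F_\nu^{\ \rho}-\frac18F^2g_{\mu\nu}$. We will often specialize to
\begin{align}\label{poly}
f=\kappa^2-\tfrac12\beta X^2,\qquad P=-2\Lambda+\alpha X+\lambda X^2,\qquad \kappa>0.
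\end{align}
The model analyzed in \cite{shahidi} is $\lambda=0$. The term $\lambda X^2$ belongs to the function $f_1(X)$ of that paper, which was there taken to be constant.

Let us check that \eqref{lum} is in our class. In the gauge $\phi=qt$, with lapse $N$ and spatial metric $\ms g_{ij}$, we have $X=-q^2/N^2$. The gravitational part of \eqref{lum}, and the $G_2,G_4$ part of \eqref{hor}, become respectively \cite{glv,kt}
\begin{align}
&N\sqrt{\ms g}\,\big[P+f\,{}^{(3)}\!R+f\,(K_{ij}K^{ij}-K^2)\big],\label{adm}\\
&N\sqrt{\ms g}\,\big[G_2+G_4\,{}^{(3)}\!R+\p_N(NG_4)\,(K_{ij}K^{ij}-K^2)\big].\label{admh}
\end{align}
With $X_0$ the background value of $X$, define
\begin{align}
n=\frac{d\ln f}{d\ln N}=-\frac{2Xf_X}{f},\qquad \Omega=1,\qquad \Gamma_X=\frac{2f_X}{Xf},\qquad\Gamma(X_0)=0.
\end{align}
The map \eqref{disf} is invertible for $n\neq-1$. It changes only the lapse:
\begin{align}\label{lapse}
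N_{\rm H}^2=N^2(1+X\Gamma),\qquad N_{\rm H}\,dN_{\rm H}=(1+n)N\,dN.
\end{align}
Set $G_2=NP/N_{\rm H}$ and $G_4=Nf/N_{\rm H}$. Then $d(N_{\rm H}G_4)/dN_{\rm H}=fN_{\rm H}/N$. Since $K_{ij}$ scales as the inverse lapse, \eqref{admh} for $g^{\rm H}$ equals \eqref{adm} for $g$.

For the model \eqref{poly} the equivalence also holds around $X_0=0$. There $\Gamma_X=-2\beta/f$ is analytic, so the relation between the two sets of field equations is an analytic identity in the fields and their derivatives. It holds on the open set where $\phi_\mu$ is timelike, and hence for all small $\phi_\mu$.

\section{Background cosmology}

By a de Sitter solution we mean a solution of the form
\begin{align}\label{ds}
ds^2=-dt^2+a^2d\mathbf x^2,\qquad a=e^{Ht},\qquad \phi=qt,\qquad A_\mu=0,
\end{align}
with constants $H>0$ and $q$. Space is $\mathbb R^3$ or a flat torus.

For the theory \eqref{lum} the homogeneous Lagrangian is $a^3NP-6a\dot a^2f/N$. Varying $a$ and $N$ gives
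\begin{align}\label{bg}
P+6H^2f=0,\qquad X\,(Pf)_X=0\qquad\text{at }X=-q^2.
\end{align}
The scalar equation follows from these, and the Maxwell equation holds trivially. Following \cite{shahidi}, we call the branch $q=0$ the $\Lambda$-based solution. In the model \eqref{poly} it has $H^2=\Lambda/3\kappa^2$. The solutions with $q\neq0$ will be called GLPV-based. They are the critical points of $Pf$ at which $X<0$ and $Pf<0$, and they satisfy
\begin{align}\label{nn}
n=-\frac{2Xf_X}{f}=\frac{2XP_X}{P}.
\end{align}

\section{Perturbations}

All tensor components will refer to the frame
\begin{align}
D_0=\p_t,\qquad D_i=a^{-1}\p_i,\qquad [D_0,D_i]=-HD_i.
\end{align}
We write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, $\phi=qt+\chi$ and $\Phi=-h_{00}/2$, and collect the fifteen unknowns in
\begin{align}
u=(h_{\mu\nu},\chi,A_\mu).
\end{align}
Repeated spatial indices are summed, and $\Delta=D_iD_i$.

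\subsection{The second order action}

For $q\neq0$, the second order Lagrangian of \eqref{hor} in the gauge $\chi=0$ is $a^3L_2$, where
\begin{align}\label{quad}
L_2={}&\frac{\mc G_T}{2}\big(\mc K_{ij}\mc K_{ij}-\mc K^2\big)+\frac{\mc F_T}{2}R_2[h]+\frac{\mc G_T}{2}\Phi R_1[h]+\theta^2\mc G_S\Phi^2\nonumber\\
&+\frac{\mc G_V}{2}F_{0i}F_{0i}-\frac{\mc F_V}{4}F_{ij}F_{ij}.
\end{align}
Here $\mc K_{ij}=\frac12\dot h_{ij}-D_{(i}h_{j)0}-\theta\Phi\delta_{ij}$ and $\mc K=\mc K_{ii}$. The quantities $R_1[h]=D_iD_jh_{ij}-\Delta h_{ii}$ and $R_2[h]$ are the linear and quadratic parts of $a^{-3}\sqrt{\ms g}\,{}^{(3)}\!R$. All coefficients are constant on \eqref{ds}.

The first line is the Horndeski case of the action in section 3.2 of \cite{glv}, with a square completed. Its tensor and scalar parts are equations (4.3) and (4.24) of \cite{kyy}, where the coefficients are listed; in that notation $\theta=\Theta/\mc G_T$. The second line follows from isotropy, because $L_A$ starts at second order in $F_{\mu\nu}$ and $\epsilon_{ijk}F_{0i}F_{jk}$ is a total derivative.

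For $\theta\neq0$ one can eliminate the lapse and shift. This leaves $\mc G_S\dot\zeta^2-\mc F_S(D_i\zeta)^2$ for the curvature perturbation $\zeta$, with \cite{kyy}
\begin{align}\label{fs}
\mc F_S=\frac{H\mc G_T}{\theta}-\mc F_T.
\end{align}

For $q=0$ the terms of \eqref{hor} linear in $\chi$ are total derivatives for any metric, so the scalar decouples. Then \eqref{quad} holds with $\theta=H$ and $\mc F_T=\mc G_T$, and with $\theta^2\mc G_S\Phi^2$ replaced by $\mc G_S\dot\chi^2-\mc F_S(D_i\chi)^2$, where $\mc G_S=\mc F_S$.

In both cases we call the solution \emph{healthy} if
\begin{align}\label{healthy}
\theta\neq0,\qquad \mc G_I>0,\qquad \mc F_I>0\qquad(I=T,V,S).
\end{align}
These are the usual conditions for the tensor, photon and scalar modes, whose squared speeds are $c_I^2=\mc F_I/\mc G_I$.

\subsection{Short wavelengths}

We need the two derivative part of the action before the gauge is fixed. For $q\neq0$ put $\pi=\chi/q$. The scalar is restored in \eqref{quad} by
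\begin{align}\label{stu}
\Phi\to\Phi-\dot\pi,\qquad h_{0i}\to h_{0i}+D_i\pi,\qquad h_{ij}\to h_{ij}-2H\pi\delta_{ij}.
\end{align}
Define
\begin{align}\label{prime}
h'_{ij}=h_{ij}+2(\theta-H)\pi\delta_{ij},\qquad \Phi'=\Phi+(H-c_T^2\theta)\pi,\qquad \psi=\theta\pi,
\end{align}
and $\mc K'_{ij}=\frac12\dot h'_{ij}-D_{(i}h_{j)0}$. Then $\mc K_{ij}\to\mc K'_{ij}-\theta\Phi\delta_{ij}-D_iD_j\pi$.

Let $\simeq$ denote equality up to total derivatives and terms with fewer than two derivatives. We have
\begin{align}
D_iD_j\mc K'_{ij}-\Delta\mc K'=\tfrac12R_1[\dot h'],\qquad R_2[h'-2\psi\delta]\simeq R_2[h']-\psi R_1[h']+2(D_i\psi)^2.
\end{align}
The first three terms of \eqref{quad} therefore become, in order,
\begin{align}
&\tfrac12\mc G_T\big(\mc K'_{ij}\mc K'_{ij}-\mc K'^2\big)-\tfrac12\mc G_T\,\pi R_1[\dot h']-2\mc G_T\theta\,\Phi\Delta\pi,\nonumber\\
&\tfrac12\mc F_TR_2[h']-\tfrac12\mc F_T\theta\,\pi R_1[h']+\mc F_T\theta^2(D_i\pi)^2,\\
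&\tfrac12\mc G_T(\Phi-\dot\pi)\big(R_1[h']+4\theta\Delta\pi\big).\nonumber
\end{align}
With the weight $a^3$ we have $\pi R_1[\dot h']+\dot\pi R_1[h']\simeq-H\pi R_1[h']$ and $\dot\pi\Delta\pi\simeq\frac12H(D_i\pi)^2$. Adding all terms and using \eqref{fs}, we obtain
\begin{align}\label{prin}
L_2\simeq{}&\frac{\mc G_T}{2}\Big[\mc K'_{ij}\mc K'_{ij}-\mc K'^2+c_T^2R_2[h']+\Phi'R_1[h']\Big]\nonumber\\
&+\mc G_S\Big[\dot\psi^2-c_S^2(D_i\psi)^2\Big]+\frac{\mc G_V}{2}\Big[F_{0i}F_{0i}-\frac{c_V^2}{2}F_{ij}F_{ij}\Big].
\end{align}
This is a sum of linearized gravity, a free scalar and a Maxwell field, each with its own speed. For $q=0$ it holds with $h'=h$, $\Phi'=\Phi$ and $\psi=\chi$.

\subsection{$\Lambda$-based solution}

In the model \eqref{poly} with $q=0$ we have $\Gamma=O(X)$. Hence $G_2=-2\Lambda+\alpha X+O(X^2)$ and $G_4=\kappa^2+O(X^2)$. It follows that $\mc G_T=2\kappa^2$, $\mc G_V=1$ and $\mc G_S=-\alpha$, and that all speeds equal one. The solution exists and is healthy exactly when
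\begin{align}\label{win0}
\Lambda>0,\qquad\alpha<0,
\end{align}
in agreement with \cite{shahidi}.

\subsection{GLPV-based solutions}

Put $p=NP$, $\ms f=f/N$ and $NK^i_{\ j}=H\delta^i_j+e^i_{\ j}$, and in this subsection let a prime denote $d/dN$ at $N=1$. We expand \eqref{adm}, using \eqref{bg}, $\ms f'=(n-1)f$ and $\int\sqrt{\ms g}\,e=-3H\int\sqrt{\ms g}$ up to boundary terms. The second order part is $a^3$ times
\begin{align}
f\big[e_{ij}e_{ij}-e^2+4H(1-n)\Phi e+R_2+(1+n)\Phi R_1\big]+\tfrac12(p''-6H^2\ms f'')\Phi^2.
\end{align}
We complete the square with $\mc K_{ij}=e_{ij}-H(1-n)\Phi\delta_{ij}$. Since $p=-6H^2f$ and $p'=6H^2\ms f'$, the remaining coefficient of $\Phi^2$ is
\begin{align}
\tfrac12(p''-6H^2\ms f'')+6fH^2(1-n)^2=\frac{(p\ms f)''}{2f}=\frac{2X^2(Pf)_{XX}}{f}.
\end{align}
By \eqref{lapse}, the lapse perturbation in the Horndeski frame is $(1+n)\Phi$. We compare with \eqref{quad} and \eqref{fs}, and use $T^{00}=\frac14F_{0i}F_{0i}+\frac18F_{ij}F_{ij}$. For $n\neq\pm1$ this gives
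\begin{gather}
\mc G_T=\mc F_T=2f,\qquad \theta=H\frac{1-n}{1+n},\qquad \mc G_V=1+\frac{\gamma q^2}{2},\qquad \mc F_V=1-\frac{\gamma q^2}{2},\nonumber\\
\mc G_S=\frac{2X^2(Pf)_{XX}}{fH^2(1-n)^2},\qquad \mc F_S=\frac{4fn}{1-n}.
\end{gather}
The gravitational coefficients agree with the general formulas of \cite{kt}. A GLPV-based solution is thus healthy if and only if
\begin{align}\label{crit}
f>0,\qquad (Pf)_{XX}>0,\qquad 0<n<1,\qquad |\gamma|q^2<2.
\end{align}
Let us apply this to \eqref{poly}, writing $y=q^2$.

\paragraph{The case $\lambda=0$.} Equations \eqref{bg} and \eqref{nn} give
\begin{align}\label{root}
\tfrac32\alpha\beta y^2+2\Lambda\beta y=\alpha\kappa^2,\qquad n=\frac{2\beta y^2}{f}=\frac{2\alpha y}{2\Lambda+\alpha y}.
\end{align}
For $\Lambda=0$ we get $n=2$, $\mc G_S=24\kappa^2$ and $c_S^2=-2/9$. This is the instability found in \cite{shahidi}.

In general, $f>0$, $P<0$ and $0<n<1$ force $\alpha,\beta,\Lambda>0$. Then $(Pf)_{XX}=\beta(3\alpha y+2\Lambda)$ is positive, and \eqref{root} has one positive root $y$. The conditions $f>0$ and $n<1$ amount to $\beta y^2<2\kappa^2/5$. So the solution is healthy exactly when
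\begin{align}\label{win1}
\alpha,\beta>0,\qquad \Lambda>\frac{\alpha\kappa}{\sqrt{10\beta}},\qquad|\gamma|q^2<2.
\end{align}
In particular, a positive $\alpha$ does not by itself cause an instability.

\paragraph{The case $\Lambda=0$, $\lambda\neq0$.} The gravitational sector is now a special case of the model of Kase and Tsujikawa \cite{kt}, who studied its linear perturbations. For $0<n<1$, equation \eqref{nn} is solved by
\begin{align}
\beta y^2=\frac{2n\kappa^2}{4+n},\qquad \lambda y=\alpha\,\frac{2-n}{4-n},\qquad f=\frac{4\kappa^2}{4+n},\qquad P=-\frac{2\alpha y}{4-n}.
\end{align}
Since $P<0$, we need $\alpha,\beta,\lambda>0$. Eliminating $y$ gives
\begin{align}
\frac{\beta\alpha^2}{\kappa^2\lambda^2}=\frac{2n}{4+n}\left(\frac{4-n}{2-n}\right)^2,
\end{align}
and the right side increases from $0$ to $18/5$ on $0<n<1$. Also $X^2(Pf)_{XX}=-\frac12Pf\,(4-n+n^2)$ is positive. A healthy solution without a cosmological constant therefore exists exactly when
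\begin{align}\label{win2}
\alpha,\lambda>0,\qquad 0<\beta<\frac{18\kappa^2\lambda^2}{5\alpha^2},\qquad |\gamma|q^2<2.
\end{align}
It has $c_S^2=2n(1-n)/[3(4-n+n^2)]$.

\section{Nonlinear perturbations}

Let $E=(E^{\mu\nu},E_\chi,E^\mu)=-a^{-3}\delta S/\delta u$. The frame has constant commutators and the action is shift symmetric. Hence $E$ is a smooth function of $u$, $Du$ and $DDu$ near zero, with no explicit dependence on $t$ or $\mathbf x$.

The equations $E^{0\mu}=0$ and $E^0=0$ contain no $\ddot u$, and they are the constraints. The initial values of $\dot h_{0\mu}$ and $\dot A_0$ are pure gauge: gauge transformations with parameters proportional to $t^2$ change them arbitrarily and leave the other data fixed. We write $\|\cdot\|_s$ for the $L^2$ Sobolev norm of order $s$ in the comoving coordinates. Data are called smooth if all these norms are finite.

\begin{theorem}\label{main}
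Let \eqref{ds} be a healthy solution of the theory \eqref{hor}, and let $0<b<H$. There are an integer $s$ and constants $\epsilon_0,C>0$ with the following property. Suppose that smooth data at $t=0$ satisfy the constraints and
\begin{align}
\epsilon=\|u\|_{s+2}+\|\dot u\|_{s+1}\le\epsilon_0.
\end{align}
Then, after a gauge choice of $\dot h_{0\mu}$ and $\dot A_0$, the full field equations have a smooth solution with these data for all $t\ge0$. There is a function $u^\infty(\mathbf x)$, whose only nonzero components are $h^\infty_{ij}$ and $\chi^\infty$, such that
\begin{align}\label{decay}
\|u^\infty\|_{W^{1,\infty}}\le C\epsilon,\qquad |u-u^\infty|+|Du|+|DDu|+|DDDu|\le C\epsilon\,e^{-bt}.
\end{align}
The space-time is future causally geodesically complete, and
\begin{align}\label{nohair}
\big|R_{\mu\nu\rho\sigma}-H^2(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})\big|+|X+q^2|+|F_{\mu\nu}|\le C\epsilon\,e^{-bt}.
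\end{align}
Completeness and \eqref{nohair} also hold in every frame related to this one by \eqref{disf}, with the background values of the curvature and of $X$ in that frame.
\end{theorem}

In particular, the GLPV-Maxwell solutions \eqref{win0}, \eqref{win1} and \eqref{win2} are nonlinearly stable. The proof occupies sections \ref{gauge} to \ref{late}.

\subsection{Gauge fixing}\label{gauge}

Choose constants $\hat c>\tilde c>\max(1,c_T,c_V,c_S)$ and set $m=2\tilde c^2H$. Define two auxiliary metrics with constant frame components,
\begin{align}
\tilde g^{\mu\nu}={\rm diag}(-1,\tilde c^2,\tilde c^2,\tilde c^2),\qquad \hat g^{\mu\nu}={\rm diag}(-1,\hat c^2,\hat c^2,\hat c^2).
\end{align}
Our gauge is $\mc C=(\mc C_\mu,\mc C_A)=0$, where
\begin{align}\label{gc}
\mc C_\mu=\tilde g^{\rho\sigma}\big(D_\rho h_{\sigma\mu}-\tfrac12D_\mu h_{\rho\sigma}\big)-mh_{0\mu},\qquad \mc C_A=\tilde g^{\rho\sigma}D_\rho A_\sigma-mA_0.
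\end{align}
With $\mc D_\mu=D_\mu+H\delta^0_\mu$, put
\begin{align}
Z^{\mu\nu}=\big(\hat g^{\mu\rho}\hat g^{\nu\sigma}-\tfrac12\hat g^{\mu\nu}\hat g^{\rho\sigma}\big)\mc D_{(\rho}\mc C_{\sigma)},\qquad Z^\mu=\hat g^{\mu\rho}\mc D_\rho\mc C_A.
\end{align}
We will solve the system
\begin{align}\label{gf}
E^{\mu\nu}+Z^{\mu\nu}=0,\qquad E_\chi=0,\qquad E^\mu+Z^\mu=0.
\end{align}
The fields $h_{ij}$ and $\chi$ never appear undifferentiated in the added terms. So \eqref{gf} is solved exactly by any small constant $h_{ij}$ and $\chi$, with $h_{0\mu}=A_\mu=0$. These solutions are \eqref{ds} after a linear change of the spatial coordinates and a shift of $\phi$.

Solutions of \eqref{gf} give solutions of $E=0$ as follows. Choose $\dot h_{0\mu}$ and $\dot A_0$ so that $\mc C=0$ at $t=0$. By \eqref{gc}, this increases $\epsilon$ by at most a fixed factor. The constraints then give $Z^{0\mu}=Z^0=0$, and hence $\dot{\mc C}=0$, at $t=0$.

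The Noether identities express $D_\mu E^{\mu\nu}$ and $D_\mu E^\mu$ linearly in terms of $E$. Substituting \eqref{gf}, we find that $\hat g^{\rho\sigma}D_\rho D_\sigma\mc C$ is linear and homogeneous in $\mc C$ and $D\mc C$, with smooth coefficients. Uniqueness for linear wave equations gives $\mc C=0$, and so $E=0$, for as long as the solution exists.

\subsection{Hyperbolicity}

Fix arbitrary small values of $(u,Du,DDu)$. Let $\mc P_\star(\xi)$ and $\mc P(\xi)$ be the principal symbols of the linearizations of $E$ and of \eqref{gf} at these values. They are $15\times15$ matrices, related by $\mc P=\mc P_\star+Z(\xi)\mc C(\xi)$, where $\mc C(\xi)$ and $Z(\xi)$ are the symbols of $u\mapsto\mc C$ and $\mc C\mapsto Z$. For $\xi=(\tau,k)$ with $|k|=1$ we write
\begin{align}
\mc P=\tau^2\ms A+\tau\ms B+\ms C,\qquad \mc P_\star=\tau^2\ms A_\star+\tau\ms B_\star+\ms C_\star.
\end{align}

\begin{lemma}\label{hyp}
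For small $(u,Du,DDu)$, the matrix $\ms A$ is invertible. The $30\times30$ matrix
\begin{align}
M_2(z_0,z_1)=\big(z_1,\,-\ms A^{-1}(\ms Bz_1+\ms Cz_0)\big)
\end{align}
is invertible, and it is symmetric with respect to a positive definite form which depends smoothly on $(u,Du,DDu)$ and $k$.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{kr}, with \eqref{prin} taking the place of general relativity as the starting point.

\emph{Identities.} The symbol of a gauge transformation is
\begin{align}
\mc R(\xi)(\omega_\mu,\omega)=(2\xi_{(\mu}\omega_{\nu)},\,0,\,\xi_\mu\omega),
\end{align}
which has rank five for $\xi\neq0$. Second derivatives enter $E$ only through the Riemann tensor, $\phi_{\mu\nu}$ and $\nabla_\rho F_{\mu\nu}$, so $\mc P_\star\mc R=0$. The linearization of an Euler-Lagrange operator is formally self-adjoint, on or off shell, so $\mc P_\star$ is symmetric.

Write $\tilde g(\xi)=\tilde g^{\mu\nu}\xi_\mu\xi_\nu$, and similarly $\hat g(\xi)$. Direct contraction gives $\mc C(\xi)\mc R=\tilde g(\xi)\mathbf 1$ and $\mc R^TZ(\xi)=\hat g(\xi)J$, where $J={\rm diag}(\hat g^{\mu\nu},1)$ is invertible. Therefore
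\begin{align}\label{ids}
\mc P\mc R=\tilde g(\xi)Z(\xi),\qquad \mc R^T\mc P=\hat g(\xi)J\,\mc C(\xi).
\end{align}

\emph{The background.} Take $u=0$ and suppose $\ms Az=0$. With $\xi=dt$, the second identity gives $\mc C(\xi)z=0$, and hence $\ms A_\star z=0$. The kinetic terms of $h'_{ij}$, $\psi$ and $A_i$ in \eqref{prin} are nondegenerate, so $z=\mc R(dt)\omega$ for some $\omega$. Then $0=\mc C(dt)z=-\omega$. Thus $\ms A$ is invertible.

The eigenvectors of $M_2$ are the pairs $(z,\tau z)$ with $\mc P(\tau,k)z=0$. By \eqref{ids}, this kernel has dimension at least five at each of $\tau=\pm\tilde c$ and $\tau=\pm\hat c$.

By \eqref{prin}, the kernel of $\mc P_\star$ contains two transverse traceless polarizations at $\tau=\pm c_T$, two transverse photon polarizations at $\tau=\pm c_V$, and the pure $\psi$ polarization at $\tau=\pm c_S$. These vectors $z^\circ$ are independent modulo the image of $\mc R$. Each gives an element
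\begin{align}
z=z^\circ-\mc R\,\mc C(\xi)z^\circ/\tilde g(\xi)
\end{align}
of the kernel of $\mc P$. We have found $20+10$ independent eigenvectors. So the list is complete, $M_2$ is diagonalizable, and no eigenvalue is zero.

\emph{Nearby values.} For small $(u,Du,DDu)$, both $\ms A$ and $M_2$ remain invertible. The spectrum of $M_2$ splits into clusters, one around each distinct background eigenvalue. The spectral projections onto the clusters are contour integrals of the resolvent. They are real, smooth and of constant rank, uniformly for $|k|=1$.

The identities \eqref{ids} still hold. So $\pm\tilde c$ and $\pm\hat c$ remain exact eigenvalues with five eigenvectors each, and $M_2$ is a real multiple of the identity on these four subspaces. There we use the Euclidean form.

Let $\mc V$ be the subspace of any other cluster, and let $\mathbf z=(z_0,z_1)\in\mc V$. The first component $z(r)$ of $e^{rM_2}\mathbf z$ solves $\mc P(\p_r,k)z(r)=0$. By \eqref{ids},
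\begin{align}
\hat g(\p_r,k)\,\mc C(\p_r,k)z(r)=0.
\end{align}
The function $z(r)$ is a sum of polynomials times exponentials, with exponents different from $\pm\hat c$. Hence $\mc C(\p_r,k)z(r)=0$, and so $\mc P_\star(\p_r,k)z(r)=0$. Writing $M_2\mathbf z=(z_1,z_2)$ and setting $r=0$, we get
\begin{align}\label{star}
\ms A_\star z_2+\ms B_\star z_1+\ms C_\star z_0=0.
\end{align}
Define on $\mc V$ the symmetric form
\begin{align}
\langle\mathbf z,\mathbf z'\rangle=z_0^T\ms B_\star z_0'+z_0^T\ms A_\star z_1'+z_1^T\ms A_\star z_0'.
\end{align}
By \eqref{star}, $\langle\mathbf z,M_2\mathbf z'\rangle=z_1^T\ms A_\star z_1'-z_0^T\ms C_\star z_0'$. So $M_2$ is symmetric for this form.

It remains to check that the form is definite. On the background $\mathbf z=(z,\tau z)$ and $\langle\mathbf z,\mathbf z\rangle=z^T(\p_\tau\mc P_\star)z$. Since $(\p_\tau\mc P_\star)\mc R=-\mc P_\star\p_\tau\mc R$, and $\mc P_\star$ annihilates both $z^\circ$ and the image of $\mc R$, we may replace $z$ by $z^\circ$. By \eqref{prin} the result is $\tau$ times a sum of squared amplitudes, weighted by positive multiples of the $\mc G_I$ of the modes with speed $|\tau|$. Thus ${\rm sign}(\tau)\langle\cdot,\cdot\rangle$ is positive definite on the background, and by continuity nearby.

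Summing these forms over the clusters, each composed with its projection, proves the lemma.
\end{proof}

\subsection{First order form}

Since $\ms A$ is invertible, the implicit function theorem solves \eqref{gf} near zero as
\begin{align}
\ddot u=\Xi_0(u,\dot u,D_iu,D_i\dot u,D_iD_ju).
\end{align}
We introduce $U=(u,v,w_i)$ and the system $\dot U=\Xi(U,D_jU)$ given by
\begin{align}
\dot u=v,\qquad \dot v=\Xi_0(u,v,w_i,D_iv,D_{(i}w_{j)}),\qquad \dot w_i=D_iv-Hw_i.
\end{align}
It implies $(\p_t+H)(w_i-D_iu)=0$, so the relation $w_i=D_iu$ is preserved.

Let $M^j=\p\Xi/\p(D_jU)$. The image of $k_jM^j$ lies in the subspace $\{(0,z_1,k_iz_0)\}$, on which it acts as the invertible matrix $M_2$. This subspace and the kernel of $k_jM^j$ are therefore smooth complements. Adding the Euclidean form on the kernel to the form of lemma \ref{hyp} gives a smooth symmetrizer for $k_jM^j$.

To make the system quasilinear we treat $W_l=D_lU$ as new unknowns:
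\begin{align}\label{prol}
\dot U=\Xi(U,W),\qquad \dot W_l=M^jD_jW_l+(\Xi_U-H)W_l,
\end{align}
where $\Xi_U=\p\Xi/\p U$. For $V=(U,W)$ this reads
\begin{align}\label{sys}
\dot V=e^{-Ht}\mc M^j(V)\p_jV+\mc N(V),\qquad \mc M^j={\rm diag}(0,M^j,M^j,M^j).
\end{align}
This system has a smooth symmetrizer for small $V$, and our data satisfy $\|V(0)\|_s\le C\epsilon$.

We must check that $W_l=D_lU$ is preserved. Put $Y_l=W_l-D_lU$ and $Y_{jl}=D_jY_l-D_lY_j$. Equation \eqref{prol} and the identity $D_iY_{jl}-D_lY_{ji}=D_jY_{il}$ give
\begin{align}
(\p_t+H)Y_l=\Xi_UY_l+M^jY_{jl},\qquad (\p_t+2H)Y_{il}=M^jD_jY_{il}+\dots,
\end{align}
where the dots are linear and homogeneous in the undifferentiated $Y_l$ and $Y_{jl}$. This is a linear symmetrizable system with zero data, so $Y_l=0$. It is therefore enough to solve \eqref{sys}.

\subsection{Dynamical system analysis}

The spatial derivatives in \eqref{sys} carry a factor $e^{-Ht}$, so we first study the vector field $\mc N$. Split $V=(V_\parallel,V_\perp)$, where $V_\parallel=(h_{ij},\chi)$ and $V_\perp$ contains all other components. The constant solutions of section \ref{gauge} form a plane of fixed points:
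\begin{align}\label{fixed}
\mc N(V_\parallel,0)=0.
\end{align}

\begin{lemma}\label{ode}
All eigenvalues of $\ms L=\p\mc N_\perp/\p V_\perp$ at $V=0$ have real part at most $-H$.
\end{lemma}

\begin{proof}
Consider a spatially homogeneous solution of the linearization of \eqref{gf}. Its components are sums of polynomials times exponentials in $t$. For such a function, write $x\approx0$ if $x=O(e^{-bt})$ for every $b<H$. This property is preserved by differentiation. Also, $(\p_t+c)x\approx0$ with $c\ge H$ implies $x\approx0$.

\emph{Gauge violating modes.} For homogeneous fields,
\begin{gather}
Z^{00}=\tfrac12(\p_t+H)\mc C_0,\qquad Z^{0i}=-\tfrac12\hat c^2(\p_t+H)\mc C_i,\qquad Z^{ij}=\hat c^2Z^{00}\delta^{ij},\nonumber\\
Z^0=-(\p_t+H)\mc C_A,\qquad Z^i=0.
\end{gather}
Since $E_\chi=0$ and the background has $F_{\mu\nu}=0$, the linearized Noether identities say that $Z^{\mu\nu}$ and $Z^\mu$ are conserved on \eqref{ds}:
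\begin{align}
\big(\p_t+3(1+\hat c^2)H\big)Z^{00}=0,\qquad(\p_t+4H)Z^{0i}=0,\qquad(\p_t+3H)Z^0=0.
\end{align}
Hence $Z\approx0$ and $\mc C\approx0$, and the linearized $E$ obeys $E\approx0$.

\emph{Physical modes.} We read off $E$ from \eqref{quad}, with the substitution \eqref{stu} if $q\ne0$. Varying $h_{ij}$ gives $(\p_t+3H)(\mc K_{ij}-\mc K\delta_{ij})\approx0$, so $\mc K_{ij}\approx0$.

For $q\neq0$, varying $\Phi$ gives $\theta\mc G_T\mc K+\theta^2\mc G_S(\Phi-\dot\pi)\approx0$, so $\dot\pi\approx\Phi$. For $q=0$ we have instead $\theta=H$ and $(\p_t+3H)\dot\chi=0$. In both cases
\begin{align}\label{phys}
\dot h_{ij}\approx2H\Phi\delta_{ij},\qquad\dot\chi\approx q\Phi.
\end{align}
The Maxwell equation is $(\p_t+2H)(\p_t+H)A_i=0$, so $A_i\approx0$.

\emph{Gauge modes.} From $\mc C_i\approx0$ and $\mc C_A\approx0$ we get $(\p_t+m)h_{0i}\approx0$ and $(\p_t+m)A_0\approx0$. Finally, by \eqref{phys} and the choice of $m$,
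\begin{align}
0\approx\mc C_0=\dot\Phi-\tfrac12\tilde c^2\dot h_{ii}+2m\Phi\approx(\p_t+\tilde c^2H)\Phi.
\end{align}
Thus $h_{0\mu}\approx0$, $A_\mu\approx0$ and $\dot u\approx0$.

This proves the claim for the diagonal block of $\ms L$ acting on $(h_{0\mu},A_\mu,v)$. The matrix $\ms L$ is block triangular, and its other diagonal blocks are $-H$ on $w_i$ and $\Xi_U-H$ on $W_l$. The eigenvalues of $\Xi_U$ are $0$, $-H$ and those of the first block. The lemma follows.
\end{proof}

\subsection{Global existence}

We use two standard results on first order systems with a symmetrizer that is uniformly positive and smooth in the direction $k$ (\cite{metivier}, chapter 7; \cite{taylor}, chapter 5).
\begin{itemize}
\item[(a)] Suppose that the coefficients of $\dot Y=\ms M^j(t,\mathbf x)\p_jY+\ms r$, the symmetrizer and its $k$ derivatives are bounded and Lipschitz in $(t,\mathbf x)$. Then
\begin{align}
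\|Y(t)\|_0\le C_0e^{K_0t}\|Y(0)\|_0+C_0\int_0^te^{K_0(t-t')}\|\ms r(t')\|_0\,dt',
\end{align}
where $C_0$ and $K_0$ depend only on these bounds and on the lower bound of the symmetrizer.
\item[(b)] A quasilinear system with a smooth symmetrizer has a unique local smooth solution for smooth data. The solution can be continued as long as $\|V\|_s$ stays bounded for some $s>5/2$ and $V$ stays in a compact subset of the domain of the symmetrizer.
\end{itemize}

Fix $b'$ with $b<b'<H$. Let $V$ solve \eqref{sys} on $[0,T]$, and assume
\begin{align}\label{boot}
\delta=\sup_{0\le t\le T}\|V(t)\|_{W^{1,\infty}}\le\delta_0.
\end{align}
We will choose $s$ first, then $\delta_0$, then $\epsilon_0$. No constant below depends on $T$.

\emph{High derivatives.} By \eqref{sys} and \eqref{boot}, $|\dot V|\le C\delta_0$. So (a) applies to $\ms M^j=e^{-Ht}\mc M^j(V)$, with constants that are independent of $s$ and uniform for small $\delta_0$. For a multi-index $|I|\le s$, the function $Y=\p^IV$ satisfies the equation in (a) with $\ms r=\mc N'(0)\p^IV+\ms r_I$, where
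\begin{align}
\ms r_I=e^{-Ht}[\p^I,\mc M^j(V)]\p_jV+\p^I\big(\mc N(V)-\mc N'(0)V\big).
\end{align}
The Moser commutator and composition inequalities give $(\sum_I\|\ms r_I\|_0^2)^{1/2}\le C_s\delta\|V\|_s$. We require $C_s\delta_0\le1$. Summing in $\ell^2$ over $I$ and using Gronwall's inequality, we find
\begin{align}\label{high}
\|V(t)\|_s\le C_0e^{K_1t}\|V(0)\|_s,\qquad K_1=K_0+C_0\big(|\mc N'(0)|+1\big).
\end{align}
The rate $K_1$ may be large, but it does not depend on $s$.

\emph{Interpolation.} For $s\ge4$ the Gagliardo-Nirenberg inequality reads
\begin{align}
\|V\|_{W^{2,\infty}}\le C_s\|V\|_{L^\infty}^{1-\vartheta}\|V\|_s^{\vartheta},\qquad\vartheta=\frac{2}{s-3/2}.
\end{align}
We now fix $s$ so large that $\vartheta K_1\le H-b'$. From here on constants may depend on $s$. By \eqref{high},
\begin{align}\label{force}
e^{-Ht}\big\|\mc M^j(V)\p_jV\big\|_{W^{1,\infty}}\le C\delta^{1-\vartheta}\epsilon^\vartheta e^{-b't}.
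\end{align}

\emph{Low derivatives.} By \eqref{fixed}, $\mc N_\perp(V)=(\ms L+\ms Q(V))V_\perp$, with $\ms Q$ smooth and $\ms Q(0)=0$. Lemma \ref{ode} gives $|e^{t\ms L}|\le Ce^{-b't}$. Put $\rho(t)=\|V_\perp(t)\|_{W^{1,\infty}}$. Duhamel's formula and \eqref{force} yield
\begin{align}
e^{b't}\rho(t)\le C\epsilon+C\int_0^t\big(\delta\,e^{b't'}\rho(t')+\delta^{1-\vartheta}\epsilon^\vartheta\big)dt'.
\end{align}
We decrease $\delta_0$ so that $C\delta_0\le(b'-b)/2$ here. Gronwall's inequality then gives
\begin{align}\label{low}
\rho(t)\le C\big(\epsilon+\delta^{1-\vartheta}\epsilon^\vartheta\big)e^{-bt}.
\end{align}

The components of $\dot V_\parallel$ are among those of $v$, and hence of $V_\perp$. Integrating \eqref{low} in time, we obtain $\delta\le C(\epsilon+\delta^{1-\vartheta}\epsilon^\vartheta)$. By Young's inequality, $\delta\le C_1\epsilon$.

Choose $\epsilon_0$ so that $C_1\epsilon_0\le\delta_0/2$ and \eqref{boot} holds strictly at $t=0$. By continuity, \eqref{boot} then holds on the whole interval of existence. The bound \eqref{high} and result (b) show that this interval is $[0,\infty)$. For all $t\ge0$ we have
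\begin{align}\label{final}
\|V\|_{W^{1,\infty}}\le C\epsilon,\qquad\|V_\perp\|_{W^{1,\infty}}\le C\epsilon\,e^{-bt}.
\end{align}

\subsection{Late time behavior}\label{late}

By section \ref{gauge}, this solution satisfies the original field equations. By \eqref{final}, $V_\parallel$ converges in $W^{1,\infty}$ at the rate $e^{-bt}$, and its limit defines $u^\infty$.

The first and second frame derivatives of $u$ are linear combinations of components of $V_\perp$, except for $\ddot u=\Xi_0$, which is $O(|V_\perp|)$ by \eqref{fixed}. The third derivatives are bounded by $C(|D_iV|+|\dot V|)$. This is $O(\epsilon e^{-bt})$ by \eqref{sys}, \eqref{fixed} and \eqref{final}. We have proved \eqref{decay}.

The quantities in \eqref{nohair} are smooth functions of $V$ which vanish on the fixed points $V_\perp=0$. This proves \eqref{nohair}.

Now let $\ell^\mu$ be the tangent of an affinely parametrized, future directed causal geodesic. Causality gives $|\ell^i|\le C\ell^0$. The Hessian $\nabla_\mu\nabla_\nu t$ has spatial components $-Hg_{ij}$ and no others, up to $O(\epsilon e^{-bt})$. Therefore
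\begin{align}
\frac{d\ln\ell^0}{dt}=\frac{\ell^\mu\ell^\nu\nabla_\mu\nabla_\nu t}{(\ell^0)^2}\le C\epsilon\,e^{-bt},
\end{align}
and $\ell^0$ is bounded. On any finite affine interval the geodesic and its tangent thus stay in a compact set. So the geodesic is future complete.

In a frame related by \eqref{disf}, the metric components are smooth functions of $u$ and $D\chi$, and the curvature involves at most $DDDu$. The fixed points are again exact de Sitter solutions, with a constant lapse. By \eqref{decay} the same two arguments apply. This completes the proof of theorem \ref{main}. \hfill$\square$

\subsection{Remarks on the hypotheses}

\paragraph{Initial data.} For $q\neq0$ it is easy to construct inhomogeneous data. In the gauge $\phi=qt$ the Lagrangian contains no derivative of the lapse \cite{glv}. The Legendre transformation in $\dot{\ms g}_{ij}$ and $\dot A_i$ is regular near the background, since $\mc G_T,\mc G_V\neq0$. In canonical variables the momentum and Gauss constraints are those of Einstein-Maxwell theory.

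The remaining constraint is algebraic in $N$. By \eqref{quad}, its $N$ derivative on the background is proportional to $\theta^2\mc G_S\neq0$, so it determines $N$. We may thus take arbitrary small $h_{ij}$ and $A_i$, zero electric momentum, and a gravitational momentum equal to the background multiple of $\sqrt{\ms g}\,\ms g^{ij}$ plus any small transverse traceless tensor density.

\paragraph{The conditions \eqref{healthy}.} If some $c_I^2<0$, linear modes grow at a rate proportional to their wave number. No Sobolev estimate then holds even for the linearized equations.

The signs of the $\mc G_I$ were used only to make the form in lemma \ref{hyp} definite on each cluster. So the theorem remains true if $\theta$ and the $\mc G_I$ are nonzero, all $c_I^2$ are positive, and modes with equal speeds have $\mc G_I$ of the same sign. A ghost with a speed of its own is therefore not a classical instability for small data. The borderline cases $\theta=0$, $\mc G_I=0$ and $\mc F_I=0$ are not covered.

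\section{Conclusions}

We have shown that the standard linear stability conditions imply nonlinear future stability for de Sitter solutions of shift symmetric Horndeski-Maxwell theories, and of the GLPV and DHOST theories disformally equivalent to them. The conditions enter twice. At short wavelengths they make the gauge fixed equations strongly hyperbolic near the background, whatever the strength of the couplings. At long wavelengths they make the family of de Sitter solutions attracting. Small perturbations never form shocks or leave the hyperbolic region, and all that remains of them at late times is a frozen spatial metric and a frozen shift of the scalar.

For the GLPV-Maxwell model of \cite{shahidi}, the $\Lambda$-based solution is nonlinearly stable when $\alpha<0$, and the solution with a running scalar is nonlinearly stable in the range \eqref{win1}. The need for a cosmological constant is special to the choice $\lambda=0$, which forces $n=2$ when $\Lambda=0$. With the term $\lambda X^2$ the system has a nonlinearly stable de Sitter solution with $\Lambda=0$ throughout the range \eqref{win2}.

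The result is classical and concerns small data. A large data version cannot be expected for the whole class, since some Horndeski theories have anisotropic inflationary attractors \cite{tahara}. We have not included fluid matter or imposed observational bounds. In particular, on the GLPV-based branch light travels with $c_V^2=(2-\gamma q^2)/(2+\gamma q^2)$, so equal speeds of light and gravitational waves require $\gamma=0$ as well as $c_T=1$.

\end{document}
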